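# Geometric massive higher spins and current exchanges in (A)dS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In flat space a massive boson of any spin can be described without auxiliary fields by adding a generalised Fierz-Pauli mass term to the non-local, geometric massless Lagrangian. Francia expected the same deformation to work in (A)dS. We construct that theory and compute its current exchange exactly, for every spin $s$ and every dimension $d\ge4$. For $s\le3$ it describes one particle. For higher spins it also propagates $k-1$ fields of spin $s-2k$, for each $2\le k\le s/2$. In AdS all of them are unitary, while in dS some are tachyonic when $s\ge6$. We then give, for every spin, the unique mass-dependent Einstein tensor that reproduces the single-particle exchange with the same mass term. Its massless and flat limits are finite. The mass dependence cannot be avoided for $s\ge4$ with the Fierz-Pauli term, nor for $s\ge6$ with any invertible algebraic mass term.

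## 1 Introduction and summary

The linearised graviton becomes massive when the Fierz-Pauli term [1] is added to its gauge-invariant action. The same term works in Minkowski, de Sitter and anti-de Sitter space. The curvature shows up in the exchange between conserved sources, which acquires a pole at the partially massless value of the mass and has a smooth massless limit [2].

For higher spins the standard local Lagrangians contain auxiliary fields [3]. These can be avoided by starting from the geometric massless theory [4, 5], whose Einstein tensor is non-local but identically divergenceless. In flat space Francia [6] showed that this theory is made massive by

$$M\varphi=\varphi-\eta\,\varphi'-\eta^2\varphi''-\dots-\frac{1}{(2q-3)!!}\,\eta^q\varphi^{[q]}-\dots ,\tag{1}$$

where $\varphi^{[q]}$ is the $q$-th trace. In [7] he proved that the resulting current exchange agrees with that of the local theory. He also stated the expectation that (1) gives consistent deformations in (A)dS, and proposed to compare their exchanges with those of [8]. The same problem is raised in [8], and to our knowledge it has remained open.

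We solve it here for symmetric bosons. There are three results.

1. **The expected theory is reducible for $s\ge4$** (Theorem 1). Its exchange is that of the massive spin-$s$ field plus those of $n(n-1)/2$ fields of lower spin, where $n=\lfloor s/2\rfloor$. In AdS all have positive residue and lie above the unitarity bound. In dS there are tachyons for $s\ge6$. The extra fields decouple as the curvature goes to zero, and the result of [7] is recovered.

2. **An irreducible theory with the mass term (1) exists for every spin** (Theorem 2). It has no auxiliary fields. Its Einstein tensor is explicit and unique, and depends on the mass when $s\ge4$.

3. **This dependence is necessary** (Theorem 3). With a mass-independent Einstein tensor, the term (1) gives the single-particle exchange at generic mass exactly when $s\le3$. Some invertible algebraic mass term does so exactly when $s\le5$.

Several ingredients are known. The operator algebra is that of [9]. The massless and massive (A)dS exchanges were obtained from local Lagrangians in [5] and [8]. We rederive them from a recursion that is needed later. Spin projectors in (A)dS, with poles at the partially massless points, were studied in [10, 11]. Our decomposition of the exchange is an algebraic version of the split representation of AdS propagators [12, 13], and Lemma 2 expresses the cancellation of spurious poles familiar from [12].

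As in [5, 7], the particle content of a non-local theory means the poles of its exchange between conserved currents. We do not consider non-conserved sources. We call a Lagrangian *geometric* if it involves only $\varphi$, is invariant under unconstrained gauge transformations, and is non-local only through inverse polynomials in the Laplacian.

Section 2 constructs these Lagrangians and Section 3 computes their exchanges. Section 4 deals with the irreducible theory.

## 2 Geometric Lagrangians in (A)dS

The background has dimension $d\ge4$ and curvature $\kappa$, equal to $-1/L^2$ in AdS and $+1/L^2$ in dS. We write symmetric tensors as polynomials $\varphi=\frac1{s!}\varphi_{\mu_1\dots\mu_s}u^{\mu_1}\cdots u^{\mu_s}$ and use

$$g=u^2,\qquad \mathrm{tr}=\partial_u^2,\qquad \mathrm{grad}=u\cdot\nabla,\qquad \mathrm{div}=\partial_u\cdot\nabla .$$

For the product $\langle\varphi,\psi\rangle=\frac1{s!}\int\varphi\cdot\psi$ one has $g^\dagger=\mathrm{tr}$ and $\mathrm{grad}^\dagger=-\mathrm{div}$. On tensors of rank $r$ the Lichnerowicz Laplacian is

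$$\mathcal C=-\nabla^2+\kappa\,[\,r(r+d-2)-g\,\mathrm{tr}\,].$$

It commutes with all four operators, whose non-zero commutators are [9]

$$\begin{gathered}[\mathrm{tr},g]=4r+2d,\qquad[\mathrm{tr},\mathrm{grad}]=2\,\mathrm{div},\qquad[\mathrm{div},g]=2\,\mathrm{grad},\\ [\mathrm{div},\mathrm{grad}]=-\mathcal C+2\kappa\,[\,r(r+d-2)-g\,\mathrm{tr}\,].\end{gathered}\tag{2}$$

An *operator* will be a polynomial in these four with coefficients rational in $\mathcal C$. Such coefficients are treated formally, like $1/\Box$ in flat space. On a sphere they are well defined after finitely many eigenspaces are discarded.

We take $s\ge2$ and set

$$\sigma=s+\tfrac{d-5}{2},\qquad \gamma_r=r(r+d-3),\qquad x_{j,j'}=\kappa\,(\gamma_j+\gamma_{j'}-d+2).$$

A transverse traceless (TT) field of spin $s$ and mass $m$ obeys $\mathcal C=\mu$, where

$$\mu=\mu_0-m^2,\qquad \mu_0=x_{s-1,s}=2\kappa(s-1)(s+d-3).$$

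The points $\mu=x_{j,s}$ with $j\le s-2$ are partially massless. We shall meet those with $j=s-2k$, for which $m^2$ equals

$$m_k^2=\kappa(\gamma_{s-1}-\gamma_{s-2k})=\kappa\,(2k-1)(2\sigma-2k+1).\tag{3}$$

### 2.1 The generalised Fierz-Pauli mass term

In this notation the mass term (1), and a family of related operators, read

$$M=\sum_q\frac{g^q\,\mathrm{tr}^q}{4^q\,q!\,(-\frac12)_q},\qquad N_t=\sum_q\frac{g^q\,\mathrm{tr}^q}{4^q\,q!\,(t-\sigma)_q},$$

where $(a)_q$ is the Pochhammer symbol. Let $\psi$ be traceless of rank $s-2a$. By (2), $g^q\mathrm{tr}^q$ multiplies $g^a\psi$ by $4^q(-a)_q(a-\sigma-\frac32)_q$. The Chu-Vandermonde sum ${}_2F_1(-a,b;c;1)=(c-b)_a/(c)_a$ then gives

$$M\,g^a\psi=\frac{(\sigma+1-a)_a}{(-\frac12)_a}\,g^a\psi,\qquad N_t\,g^a\psi=\frac{(-t-\frac12)_a}{(\sigma-t+1-a)_a}\,g^a\psi .\tag{4}$$

Thus $N\equiv N_0$ is the inverse of $M$, which is the algebraic content of [7]. Two further consequences of (4) will be used: $N$ is negative on the components with $a\ge1$, and $N_{1/2}$ vanishes on those with $a\ge2$.

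### 2.2 Conserved tensors and Einstein tensors

Let $J$ be conserved, $\mathrm{div}\,J=0$, and of rank $r$. From (2),

$$\mathrm{div}\,\mathrm{grad}^2J=-2\,(\mathcal C-x_{r,r+2}+\kappa+2\kappa\,g\,\mathrm{tr})\,\mathrm{grad}\,J .$$

Also $\mathrm{div}\,gJ=2\,\mathrm{grad}\,J$ and $\mathrm{div}\,g^2\,\mathrm{tr}\,J=4g\,\mathrm{grad}\,\mathrm{tr}\,J$. Therefore

$$\Omega J=\big[\,\mathrm{grad}^2+(\mathcal C-x_{r,r+2}+\kappa)\,g+\kappa\,g^2\,\mathrm{tr}\,\big]J\tag{5}$$

is conserved. A second use of (2) gives

$$(\mathrm{tr}\,\Omega-\Omega\,\mathrm{tr})J=(\gamma_{r+2}-\gamma_r)(\mathcal C-x_{r,r+2})\,J .\tag{6}$$

The coefficients in (6) telescope. Their sum over $r=j,j+2,\dots,j'-2$ is

$$\alpha_{j,j'}=(\gamma_{j'}-\gamma_j)(\mathcal C-x_{j,j'}).$$

For a TT tensor $\tau$ of rank $j$ we can therefore define conserved tensors

$$\mathcal J_k\tau=\frac{\Omega^k\tau}{\alpha_{j,j+2}\,\alpha_{j,j+4}\cdots\alpha_{j,j+2k}},\qquad\text{which satisfy}\qquad \mathrm{tr}\,\mathcal J_k\tau=\mathcal J_{k-1}\tau .$$

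Every conserved tensor of rank $s$ is uniquely a sum $J=\sum_{k=0}^n\mathcal J_k\tau_k$, with $\tau_k$ TT of rank $s-2k$. To see this, take $\tau_n=\mathrm{tr}^nJ$, subtract $\mathcal J_n\tau_n$, and repeat. We call the $k$-th term *sector* $k$. Its spin is $j=s-2k$.

Any rank-preserving operator $O$ is diagonal in the sectors:

$$\langle\mathcal J_{k'}\tau',O\,\mathcal J_k\tau\rangle=\delta_{kk'}\,\langle\tau',F_k[O]\,\tau\rangle .\tag{7}$$

Here the *form factor* $F_k[O]$ is a rational function of $\mathcal C$. Indeed, moving $\mathrm{tr}$ and $\mathrm{div}$ to the right turns $O\mathcal J_k\tau$ into a combination of terms $g^a\mathrm{grad}^b\tau$. Only $g^k\tau$ survives the product with a conserved tensor. This proves (7) for $k'\le k$, and the same argument for $O^\dagger$ covers $k'>k$.

For an arbitrary tensor $\varphi$, let $\varphi_k$ be the TT part of $\mathcal J_k^\dagger\varphi$, so that $\langle\mathcal J_k\tau,\varphi\rangle=\langle\tau,\varphi_k\rangle$. The TT projector is a local operator divided by a polynomial in $\mathcal C$ [11]. Since $\mathcal J_k\tau$ is conserved, each $\varphi_k$ is invariant under $\delta\varphi=\mathrm{grad}\,\Lambda$ for arbitrary $\Lambda$.

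A self-adjoint gauge-invariant operator takes conserved values and annihilates everything orthogonal to the conserved tensors. By (7), the most general Einstein tensor is then

$$E\varphi=\sum_{k=0}^n\mathcal J_k\,h_k(\mathcal C)\,\varphi_k ,\qquad h_0=\mathcal C-\mu_0 ,\tag{8}$$

with $h_1,\dots,h_n$ rational. The choice of $h_0$ gives the TT field its usual massless kinetic term. The massive action that we study is

$$S=-\tfrac12\langle\varphi,(E+m^2M)\,\varphi\rangle+\langle\varphi,J\rangle,\qquad \mathrm{div}\,J=0 .\tag{9}$$

## 3 Interaction with external sources

The exchange $G$ is defined by $\langle J,\varphi\rangle=\langle J,GJ\rangle$ on the solution of the field equation. We identify operators that have the same form factors.

Define $Z^j_k$ by $\langle\mathcal J_k\tau,\mathcal J_k\tau\rangle=\langle\tau,Z^j_k\tau\rangle$ for $\tau$ of rank $j$. Then $F_k[g^q\mathrm{tr}^q]=Z^{s-2k}_{k-q}$ for $q\le k$, and it vanishes for $q>k$. This matrix is triangular with unit diagonal, so every exchange has a unique form

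$$G=\sum_{q=0}^nA_q(\mathcal C)\,g^q\,\mathrm{tr}^q .$$

The poles of $G$ are the poles of the $A_q$. Polynomial $A_q$ are contact terms.

### 3.1 Single-particle exchanges

One recursion gives both the norms $Z^j_k$ and the spin projectors.

**Lemma 1.** *Let $Y_{k+1}-Y_{p+1}=-4\kappa(k-p)(H+k+p+1)$ for all $k,p$. The solution of*

$$4(k+1)(H+k)\,Y_{k+1}Z_{k+1}=\big[Y_{k+1}+\kappa-4\kappa k(H+k-1)\big]Z_k+\kappa Z_{k-1},\tag{10}$$

*with $Z_{-1}=0$ and $Z_0=1$, is*

$$Z_k=w_k\sum_{p=0}^k\binom kp b_p,\qquad w_k=\frac1{4^kk!\,(H)_k},\qquad b_p=\frac{\kappa^p\,[(2p-1)!!]^2}{Y_1\cdots Y_p}.\tag{11}$$

*Proof.* With $Z_k=w_kz_k$ the recursion becomes

$$Y_{k+1}(z_{k+1}-z_k)=\kappa z_k-4\kappa k(H+k-1)(z_k-z_{k-1}).$$

For (11) one has $z_{k+1}-z_k=\sum_p\binom kpb_{p+1}$ and $z_k-z_{k-1}=\sum_p\frac pk\binom kpb_p$. On the left, express $Y_{k+1}$ through $Y_{p+1}$ and use $Y_{p+1}b_{p+1}=\kappa(2p+1)^2b_p$. Both sides then equal $\kappa\sum_p\binom kpb_p\,[1-4p(H+k-1)]$. ∎

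For the norms, contract $\Omega\mathcal J_k\tau=\alpha_{j,j+2k+2}\,\mathcal J_{k+1}\tau$ with $\mathcal J_{k+1}\tau$ and use (5). The result is (10), with

$$H=j+\tfrac{d-1}2,\qquad Y_p=\mathcal C-x_{j,j+2p}.\tag{12}$$

Next let $P^j(\mathcal C)=\sum_qc^j_q(\mathcal C)\,g^q\mathrm{tr}^q$ represent the TT projector between conserved tensors of rank $j$. It is fixed by $c_0^j=1$ and by $\langle J',P^j\,\Omega J\rangle=0$ for all conserved $J,J'$. Commute $\mathrm{tr}^q$ through $\Omega$ with (6), drop the gradients, and collect the coefficient of $g^{q+1}\mathrm{tr}^qJ$. This gives

$$\alpha_{j-2q-2,\,j}\;c^j_{q+1}+(\mathcal C-x_{j-2q-2,\,j-2q}+\kappa)\,c^j_q+\kappa\,c^j_{q-1}=0 .\tag{13}$$

This is again (10), so $c_q^j$ is given by (11) with

$$H=-j-\tfrac{d-5}2,\qquad Y_p=\mathcal C-x_{j-2p,j}.\tag{14}$$

The exchange of one particle of spin $j$, with mass shell $\mathcal C=x$, has a single pole whose residue is the on-shell projector:

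$$K^j_x=\frac{P^j(x)}{\mathcal C-x}.\tag{15}$$

Its coefficients are terminating ${}_3F_2$ series with poles at partially massless points, as found in [8]. For spin 2 they give the known result [2],

$$c_1^2(\mu)=-\frac{m^2-(d-1)\kappa}{2(d-1)\,[m^2-(d-2)\kappa]}.$$

In flat space $P^s=N$. At the massless point $Y_q=m_q^2$, and (3) shows that $c^s_q=1/[4^qq!(\frac12-\sigma)_q]$ solves (10). Hence $P^s(\mu_0)=N_{1/2}$, in agreement with [5].

We now relate the poles of an exchange to those of its form factors. The operator $Q_k=g^kP^{s-2k}(\mathcal C)\,\mathrm{tr}^k$ has $F_{k'}[Q_k]=\delta_{kk'}$, so

$$G=\sum_kF_k[G]\,Q_k .\tag{16}$$

For $j=j'-2i$, the projector $P^{j'}$ has a simple pole at $x=x_{j,j'}$, with

$$\operatorname{Res}_{x}P^{j'}=\zeta\;g^iP^j(x)\,\mathrm{tr}^i,\qquad\zeta\ne0 .\tag{17}$$

To prove this, note from (11) that the residue of $c_q^{j'}$ vanishes for $q<i$ and is a non-zero number $\zeta$ for $q=i$. At $\mathcal C=x$ one has $\alpha_{r,j'}=\alpha_{r,j}$ for every $r$. The residues with $q\ge i$ therefore obey the recursion (13) of $P^j(x)$.

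We say that two sectors $k>k'$ *resonate* at $x=x_{s-2k,s-2k'}$. Since $\gamma_r$ is strictly increasing, a sector belongs to at most one resonant pair at a given $x$.

**Lemma 2.** *An exchange with form factors $F_k$ is regular at $\mathcal C=x$ if and only if the following functions are regular there:*

- *$F_{k'}$ and $F_k+\zeta F_{k'}/(\mathcal C-x)$, for each pair $k>k'$ that resonates at $x$;*
- *all the remaining form factors.*

*Proof.* In (16) replace $Q_{k'}$ by $Q_{k'}-\zeta Q_k/(\mathcal C-x)$ for each resonant pair. By (17) the new basis is regular at $x$. It is triangular with unit diagonal with respect to the $g^q\mathrm{tr}^q$. So $G$ is regular exactly when its coefficients in this basis are, and these are the functions listed. ∎

### 3.2 The exchange of the geometric theory

Write

$$\mathcal N_k=F_k[N],\qquad \mathcal K_k(m)=F_k[K^s_\mu]=\frac1{\mathcal C-\mu}\sum_{q=0}^kc^s_q(\mu)\,Z^{s-2k}_{k-q}.$$

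For $m\neq0$, the divergence of the field equation $(E+m^2M)\varphi=J$ shows that $M\varphi$ is conserved. Put $M\varphi=\sum_k\mathcal J_k\chi_k$. Then $\varphi=N\sum_k\mathcal J_k\chi_k$, so $\varphi_k=\mathcal N_k\chi_k$. The equation becomes $(h_k\mathcal N_k+m^2)\chi_k=\tau_k$, and

$$F_k[G]=\frac{\mathcal N_k}{h_k\,\mathcal N_k+m^2}.\tag{18}$$

For $m=0$ one has instead $F_k[G]=1/h_k$. Thus exactly one massless Einstein tensor reproduces the exchange $K^s_{\mu_0}$ of the local theory. We call it $E_0$:

$$E_0:\qquad h_k=1/\mathcal K_k(0).\tag{19}$$

The same requirement selects the flat geometric theory in [5], so $E_0+m^2M$ is the theory proposed in [7].

In sector $k$ the parameter in (12) is $H=\sigma-2k+2$, and

$$w_{k-q}\binom{k-q}p=4^q\,(p-k)_q\,(k-1-\sigma)_q\;w_k\binom kp .\tag{20}$$

The sum over $q$ in $F_k[N_t]$ is then of Chu-Vandermonde type, and gives

$$F_k[N_t]=w_k\sum_{p=0}^k\binom kp\,b_p\,\frac{(p-t)_{k-p}}{(\sigma-t-k+p+1)_{k-p}} .\tag{21}$$

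For $t=0$ and $k\ge1$ the term $p=0$ vanishes. Hence $\mathcal N_k$ is a polynomial of degree $k-1$ divided by $Y_1\cdots Y_k$, and

$$\mathcal N_k\sim\frac{\kappa\,\nu_k}{\mathcal C}\quad(\mathcal C\to\infty),\qquad \nu_k=\frac{w_k\,k!}{(\sigma-k+2)_{k-1}}>0 .\tag{22}$$

In flat space $\mathcal N_k=0$ for all $k\ge1$. Then (18) gives $G=N/(\mathcal C+m^2)$ whatever $h_1,\dots,h_n$ are, which is the result of [7]. For $\kappa\ne0$ the lower sectors no longer drop out.

### 3.3 Spin 4

For $s=4$, formula (21) gives $h_1\mathcal N_1=-m_1^2$ in the theory (19). Sector 1 therefore has no mass-dependent pole in $\mathcal C$. In the scalar sector, with $D=8(d^2-1)(\mathcal C-d\kappa)(\mathcal C-3(d+2)\kappa)$, one finds

$$\mathcal N_2=\frac{\kappa\,[\,4\mathcal C-3(d-1)\kappa\,]}{(d+3)\,D},\qquad \mathcal K_2(0)=-\frac{\mathcal C}{d(d+2)\,D}.$$

Their ratio $h_2\mathcal N_2$ is not constant. So (18) has a pole at $\mathcal C=-m_{\rm sc}^2$, where

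$$m_{\rm sc}^2=\frac{3d(d-1)(d+2)\,\kappa^2}{(d+3)\,m^2-4d(d+2)\,\kappa}.\tag{23}$$

The theory propagates a scalar that couples to the double trace of the current. In AdS$_4$ its mass is given by $m_{\rm sc}^2L^2=216/(7m^2L^2+96)$.

### 3.4 Spin $s$

Let $\kappa\ne0$. In sector $k$, of spin $j=s-2k$, introduce

$$y=\mathcal C/\kappa-\gamma_j,\qquad y_\ell=\ell(\ell+d-1),$$

so that $Y_p=\kappa(y-y_{j+2p-1})$. Both $\mathcal N_k$ and $\kappa\mathcal K_k(0)$ depend only on $y$. In AdS a mass shell of spin $j$ and lowest energy $\Delta$ lies at $y=\Delta(\Delta-d+1)$, that is, at $\ell=\Delta-d+1$.

**Lemma 3.** *For $k\ge1$, the function $\mathcal N_k$ is negative at $y=y_j,y_{j+2},\dots,y_{s-2}$. Moreover*

$$\kappa\,\mathcal K_k(0)=-\beta_k\,\frac{\prod_{i=0}^{k-2}(y-y_{j+2i})}{\prod_{i=0}^{k-1}(y-y_{j+2i+1})},\qquad \beta_k=-\frac{w_k\,(-\frac12)_k}{(\sigma-k+\frac12)_k}>0 .\tag{24}$$

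Products of this form also appear in the massless AdS propagator of [13].

*Proof.* We may evaluate these functions on the unit sphere $S^d$. There the TT harmonics of rank $j$ form the representations $(\ell,j)$ of $SO(d+1)$ with $\ell\ge j$, and have $y=y_\ell$ [14]. Take such a harmonic $\tau$ with $\ell=j+2i$. No $Y_p$ vanishes, so $\mathcal J_k\tau$ is well defined, non-zero, and in the same representation.

By Frobenius reciprocity and the branching rule from $SO(d+1)$ to $SO(d)$, traceless tensors of rank $r$ contain $(\ell,j)$ only if $r\le\ell$. Therefore $\mathcal J_k\tau$ is an orthogonal sum of terms $g^a\psi$ with $\psi$ traceless and $a\ge k-i$. By (4), $\mathcal N_k<0$ if $i\le k-1$, and $F_k[N_{1/2}]=0$ if $i\le k-2$.

By (21), $F_k[N_{1/2}]$ is a polynomial of degree $k$ divided by $Y_1\cdots Y_k$, and it tends to $-\beta_k$ at infinity. We have just found $k-1$ of its zeros. One more lies at $\mathcal C=\mu_0$, where $y>y_{s-1}$, because $N_{1/2}=P^s(\mu_0)$. Dividing by $\mathcal C-\mu_0$ gives (24). ∎

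Equations (8), (19) and (24) give the massless geometric Lagrangian in closed form. We can now find the spectrum of its deformation.

**Theorem 1.** *Let $\kappa\ne0$ and $m^2>0$. In dS exclude a finite set of masses, specified in the proof. The exchange of $E_0+m^2M$ is exactly*

$$G=K^s_\mu+\sum_{k=2}^{n}\sum_{i=0}^{k-2}r_{k,i}\;g^k\,K^{s-2k}_{\mu_{k,i}}\,\mathrm{tr}^k .\tag{25}$$

*All $r_{k,i}$ are non-zero, and for each $k$ the $\mu_{k,i}$ are real and distinct. Furthermore:*

*(a) In AdS all $r_{k,i}$ are positive. The state $(k,i)$, of spin $j=s-2k$, has*

$$j+2i+d-1<\Delta<j+2i+d ,$$

*which is above the unitarity bound.*

*(b) In dS, for $s\ge6$, at least one of the states has negative squared mass.*

*Proof.* Put $\mathcal N_k/\mathcal K_k(0)=\kappa\,e_k(y)$, so that

$$F_k[G]=\frac{\mathcal N_k}{\kappa e_k+m^2},\qquad \kappa e_0=\mathcal C-\mu_0 .$$

For $k\ge1$, (22) and (24) give the partial fractions

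$$e_k(y)=-\frac{\nu_k}{\beta_k}+\sum_{i=0}^{k-2}\frac{R_{k,i}}{y-y_{j+2i}} .\tag{26}$$

By (24), $\kappa\mathcal K_k(0)$ is negative on each interval $I_i=(y_{j+2i},\,y_{j+2i+1})$ with $i\le k-2$, and has a simple zero at its left end. By Lemma 3, $\mathcal N_k$ is negative at that end. Hence $R_{k,i}>0$. In particular $e_k$ is negative for $y<y_j$, and for $k\ge2$ it is strictly decreasing between its poles.

*The resonances.* Let $k>k'$ resonate at $x$, and put $j'=s-2k'$. Both $N$ and $K^s_{\mu_0}$ are regular at $x$. By Lemma 2, the residues of $\mathcal N_k$ and $\mathcal K_k(0)$ are $-\zeta$ times the values of $\mathcal N_{k'}$ and $\mathcal K_{k'}(0)$ at $x$. The second residue is non-zero by (24). So $e_k$ and $e_{k'}$ take the same finite value at $\mathcal C=x$.

This value is negative. For $k'=0$ it is $-m_k^2/\kappa$. For $k'\ge1$ the point $x$ lies at $y=y_{j-1}<y_{j'}$ in sector $k'$. In sector $k$ the same point lies at $y=y_{j'-1}$. We conclude that

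$$e_k(y_{j+2i+1})<0,\qquad i=0,\dots,k-1 .\tag{27}$$

We exclude the masses for which $-m^2/\kappa$ equals one of the values (27) or one of the constants $-\nu_k/\beta_k$. None of these occurs in AdS. For all other masses, $\kappa e_k+m^2$ and $\kappa e_{k'}+m^2$ are equal and non-zero at each resonance of $k$ with $k'$. The pair $F_k[G],F_{k'}[G]$ then inherits the condition of Lemma 2 from $\mathcal N_k,\mathcal N_{k'}$.

*The poles.* The poles of $G$ can therefore come only from zeros of $\kappa e_k+m^2$, and these are not resonances of sector $k$. Sector 0 gives $\mathcal C=\mu$. For $k\ge1$, (26) gives exactly $k-1$ real simple zeros $\mathcal C=\mu_{k,i}$. At each of them $\mathcal N_k=-m^2\mathcal K_k(0)$, so the residue of $F_k[G]$ is

$$r_{k,i}=\frac{m^2\,\mathcal K_k(0)}{|e_k'(y)|}\ne0 .\tag{28}$$

By (16), the two sides of (25) have the same poles and residues. Both vanish as $\mathcal C\to\infty$, so they are equal.

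*Part (a).* In AdS the zeros solve $e_k=m^2L^2>0$. On $I_i$ the function $e_k$ decreases from $+\infty$ to the negative value (27). So each of the $k-1$ intervals contains one zero, which gives the bounds on $\Delta$. There $\kappa\mathcal K_k(0)<0$ and $\kappa<0$, so (28) is positive. The unitarity bound is $\Delta\ge j+d-3$ for $j\ge1$, and $\Delta\ge(d-3)/2$ for scalars.

*Part (b).* For $s\ge6$, sector 3 has a zero with $y_j<y<y_{j+2}$. Its squared mass is $\kappa(y_{j-2}-y)$ if $j\ge1$, and $-\kappa y$ if $j=0$. Both are negative for $\kappa>0$. ∎

For $s\le3$ the double sum in (25) is empty, and the expectation of [7] holds as stated. For $s\ge4$ the theory is still ghost-free in AdS, but it is reducible.

The extra states cannot be seen in the two limits where the answer was already known. As $\kappa\to0$ the zeros approach the poles of (26), so the extra states become massless and $r_{k,i}=O(\kappa^2/m^4)$. As $m\to0$ in AdS, (28) gives $r_{k,i}=O(m^2)$.

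## 4 Irreducible massive theories

### 4.1 A mass-dependent Einstein tensor

Formula (18) also shows how to remove the extra states while keeping the mass term (1).

**Theorem 2.** *Let $\kappa\ne0$ and $m^2\ne0,m_1^2,\dots,m_n^2$. There is exactly one Einstein tensor $E_m$ for which the action (9) has the exchange $K^s_\mu$. It is (8) with*

$$h_k(m)=\frac1{\mathcal K_k(m)}-\frac{m^2}{\mathcal N_k}.\tag{29}$$

*The functions $h_0$ and $h_1$ do not depend on $m$, and $E_m\to E_0$ as $m\to0$. For $k\ge1$ and fixed $m$,*

$$\lim_{\kappa\to0}h_k(m)=-\frac{\mathcal C}{\nu_k}\Big[\,2\sigma-1+\tfrac92\,(k-1)(\sigma-k)\Big].\tag{30}$$

*Proof.* For $k\ge1$, Lemma 2 applied to the pair $(k,0)$ shows that $\mathcal N_k$ and $\mathcal K_k(m)$ both have a pole at $x_{s-2k,s}$. So neither vanishes identically. By (18), the condition $F_k[G]=\mathcal K_k(m)$ then has the unique solution (29).

For $k=0$, (29) gives $\mathcal C-\mu_0$. For $k=1$, (11) gives $\mathcal K_1(m)=\mathcal N_1/(m^2-m_1^2)$, so $h_1=-m_1^2/\mathcal N_1$. The limit $m\to0$ follows because $P^s$ is regular at $\mu_0$.

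For the flat limit, let $B_p(x)$ denote the $b_p$ of (14) with $j=s$ and $\mathcal C=x$. Put

$$T_p=\sum_q\binom qp\frac{Z^{s-2k}_{k-q}}{4^qq!\,(-\sigma)_q},\qquad\text{so that}\qquad F_k[P^s(x)]=\sum_pB_p(x)\,T_p .$$

The last expression vanishes at $x=\mathcal C$, and $T_0=\mathcal N_k$. Hence

$$\mathcal N_k-m^2\mathcal K_k(m)=-\sum_{p\ge1}T_p\,\frac{(\mathcal C-\mu_0)B_p(\mathcal C)+m^2B_p(\mu)}{\mathcal C-\mu}
=\frac{\kappa^2\,[(2\sigma-1)T_1-9T_2]}{m^2\,\mathcal C}+O(\kappa^3).$$

At $\kappa=0$, (20) and the Chu-Vandermonde sum give

$$T_p=w_k\,\frac{(-k)_p\,(k-1-\sigma)_p\,(1-k)_{k-p}}{p!\,(-\sigma)_k}$$

for $p\le k$, while $T_p=0$ for $p>k$. Thus $T_1=-\nu_k$ and $T_2=\frac12(k-1)(\sigma-k)\,\nu_k$. Dividing by $\mathcal N_k\mathcal K_k(m)=\kappa^2\nu_k^2/(m^2\mathcal C^2)+O(\kappa^3)$ gives (30). ∎

For spin 4 only the scalar sector changes. It is given by (29), with $\mathcal N_2$ as in Section 3.3 and

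$$\mathcal K_2(m)=\frac{\kappa}{16(d^2-1)(d+3)}\left[\frac{9}{(m^2-3d\kappa)(\mathcal C-3(d+2)\kappa)}-\frac1{(m^2-(d+2)\kappa)(\mathcal C-d\kappa)}\right].$$

The limit (30) is a mass-independent, divergenceless flat Einstein tensor, so the computation of [7] applies to it. For $s\ge4$ it differs from the flat limit of $E_0$, which has $h_k=-\mathcal C/\beta_k$. The massless and flat limits of the Einstein tensor therefore do not commute. This does not affect the flat massive exchange, which is independent of $h_1,\dots,h_n$.

### 4.2 The issue of uniqueness

One might hope to avoid the mass dependence of $E_m$ by choosing another massless Einstein tensor, another mass term, or different contact terms. For high enough spin none of these helps.

**Theorem 3.** *Let $\kappa\neq0$, and let $E$ be any Einstein tensor (8) that is independent of $m$. Let $M_m=1+\sum_{q\ge1}a_q(m)\,g^q\mathrm{tr}^q$ be invertible, with numerical coefficients that depend arbitrarily on $m$. Suppose that either*

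*(a) $s\ge4$ and $M_m=M$, or*

*(b) $s\ge6$.*

*Then the exchange of $E+m^2M_m$ equals $K^s_\mu$ up to contact terms for at most finitely many values of $m^2$.*

*Proof.* Suppose there are infinitely many such values. Discard $m=0$ and those for which $\mu$ is a resonance. Let $F_k=F_k[G]$ and $V_k=F_k[(m^2M_m)^{-1}]$. The derivation of (18) gives $1/F_k=h_k+1/V_k$. The ratio $U_k=F_k/V_k$ therefore satisfies

$$U_k=1-h_kF_k,\qquad 1/U_k=1+h_kV_k .\tag{31}$$

For $k\ge1$, Lemma 2 allows $F_k$ and $V_k$ only simple poles, located at the resonances with sectors $k'<k$. At such a resonance it also gives

$$U_k(x)=U_{k'}(x)\qquad\text{whenever } V_{k'}(x)\ne0 .\tag{32}$$

Taking $k'=0$ yields $U_k(x_{s-2k,s})=m^2/(m^2-m_k^2)$.

By (31), the zeros and poles of $U_k$ lie in a fixed finite set and have bounded order. Passing to an infinite subset of the masses, we may assume

$$U_k=\frac{m^2}{m^2-m_k^2}\;\rho_k(\mathcal C),\qquad\text{with $\rho_k$ independent of $m$.}\tag{33}$$

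Now consider sector 1, and put $Y=\mathcal C-x_{s-2,s}$. The function $v=YV_1$ is a polynomial of degree at most one, and $YF_1$ is a polynomial. Since $U_1\not\equiv1$, we have $h_1\not\equiv0$. Define the mass-independent functions $A=Y/h_1$ and $B=A/\rho_1$. From (31) and (33),

$$v=\Big(1-\frac{m_1^2}{m^2}\Big)B-A,\qquad YF_1=A-\frac{m^2}{m^2-m_1^2}\,\frac{A^2}{B}.$$

Using two different masses in the first equation, we see that $A$ and $B$ are polynomials of degree at most one. The second equation shows that $B$ divides $A^2$.

In case (a), $v=\kappa/(4\sigma m^2)$ is constant, so $A$ is a non-zero constant. We then take $k=2$. In case (b), $A$ cannot vanish at both $x_{s-4,s-2}$ and $x_{s-6,s-2}$. We then choose $k\in\{2,3\}$ so that $A$ is non-zero at $x_{s-2k,s-2}$.

In both cases $A$ and $B$ are non-zero at $x=x_{s-2k,s-2}$. So $\rho_1(x)$ is finite and non-zero, and $V_1(x)$ vanishes for at most one mass. By (32) and (33),

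$$\frac{\rho_k(x)}{m^2-m_k^2}=\frac{\rho_1(x)}{m^2-m_1^2}$$

for infinitely many masses. This is impossible, because $m_k^2\ne m_1^2$. ∎

Both bounds are sharp. For (a) this follows from Theorem 1. For (b), let $s=4$ or $5$ and take

$$\tilde N=1-\frac{8\sigma-9}{32\,\sigma(\sigma-1)}\,g\,\mathrm{tr}+a_2\,g^2\mathrm{tr}^2 .$$

The coefficient of $g\,\mathrm{tr}$ is chosen so that $F_1[\tilde N]$ vanishes at $x_{s-4,s-2}$. On the components $g\psi$ the eigenvalue of $\tilde N$ is $3(3-2\sigma)/[16\sigma(\sigma-1)]\neq0$, so $\tilde N$ is invertible for generic $a_2$.

Choose the mass term $\tilde N^{-1}$, and $h_k=-m_k^2/F_k[\tilde N]$ for $k=1,2$. Then $F_k[G]=F_k[\tilde N]/(m^2-m_k^2)$. For generic $m$ these form factors satisfy Lemma 2 at all three resonances, so $G-K^s_\mu$ is a contact term. This solution uses neither $E_0$ nor the Fierz-Pauli term, and Theorem 3 shows that it has no analogue beyond spin 5.

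We have not rewritten $E_0$ and $E_m$ in terms of (A)dS curvatures, and we have not treated the fermionic mass terms of [6]. For fermions one would need the analogue of the operator (5) on conserved spinor-tensors.

## References

[1] M. Fierz and W. Pauli, Proc. Roy. Soc. Lond. A **173** (1939) 211.

[2] A. Higuchi, Nucl. Phys. B **282** (1987) 397; I. I. Kogan, S. Mouslopoulos and A. Papazoglou, hep-th/0011138; M. Porrati, hep-th/0011152.

[3] L. P. S. Singh and C. R. Hagen, Phys. Rev. D **9** (1974) 898; Yu. M. Zinoviev, hep-th/0108192.

[4] D. Francia and A. Sagnotti, *Free geometric equations for higher spins*, hep-th/0207002.

[5] D. Francia, J. Mourad and A. Sagnotti, *Current exchanges and unconstrained higher spins*, hep-th/0701163.

[6] D. Francia, *Geometric Lagrangians for massive higher-spin fields*, arXiv:0710.5378.

[7] D. Francia, *Geometric massive higher spins and current exchanges*, arXiv:0804.2857.

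[8] D. Francia, J. Mourad and A. Sagnotti, *(A)dS exchanges and partially-massless higher spins*, arXiv:0803.3832.

[9] K. Hallowell and A. Waldron, *Constant curvature algebras and higher spin action generating functions*, hep-th/0505255.

[10] S. M. Kuzenko and M. Ponds, *Spin projection operators in (A)dS and partial masslessness*, arXiv:1910.10440.

[11] D. Hutchings and M. Ponds, *Spin-$(s,j)$ projectors and gauge-invariant spin-$s$ actions in maximally symmetric backgrounds*, arXiv:2401.04523.

[12] M. S. Costa, V. Gonçalves and J. Penedones, *Spinning AdS propagators*, arXiv:1404.5625.

[13] X. Bekaert, J. Erdmenger, D. Ponomarev and C. Sleight, *Towards holographic higher-spin interactions: four-point functions and higher-spin exchange*, arXiv:1412.0016.

[14] A. Higuchi, J. Math. Phys. **28** (1987) 1553.
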